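\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Pn}{\mathcal{P}}
\newcommand{\Vn}{\mathcal{V}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\Ip}{\mathcal{I}_\phi}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mr}{\mathfrak{m}}
\newcommand{\PP}{\overline{\Pi}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ed}{\stackrel{(d)}{=}}

\title[Generalized Laguerre semigroups]{A short proof of the spectral expansions of generalized Laguerre semigroups}
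\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patie and Savov on the eigenvalue expansion, the regularity and the heat kernel of generalized Laguerre semigroups. One lemma on Bernstein functions shows that the invariant law always has a beta factor or a power of a gamma variable as a factor. The co-eigenfunctions are conditional expectations of those of the factor, and these are explicit. The heat kernel is written as a power series in the starting point and identified by its moments. No asymptotic equivalent of the invariant density is needed. The argument also settles the critical index for the existence of co-eigenfunctions, lowers one threshold time, and shows that the heat kernel is real analytic at all positive times in the classes considered.
\end{abstract}

\maketitle

\section{Introduction and main results}

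When a Markov semigroup is not self-adjoint, knowing its eigenfunctions is far from enough to expand it. One has to construct a biorthogonal sequence, decide whether it lies in the Hilbert space, and control the growth of its norms. Patie and Savov \cite{PS} did this for the generalized Laguerre semigroups, a family of non-local semigroups on the half-line. The proof of their main result, \cite[Theorem 1.11]{PS}, fills most of a memoir, and we know of no other. It uses fine properties of self-decomposable laws, excursion theory, a non-classical Tauberian theorem, generalized Weierstrass products, saddle point estimates and the Phragm\'en--Lindel\"of principle.

The purpose of this paper is to prove the whole theorem without these tools. We use no result of \cite{PS}. The probabilistic input consists of two classical moment formulas, \eqref{eq:BY} and \eqref{eq:momI} below, and the rest is textbook analysis.

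\subsection{The semigroups}
Let $\Ne$ be the set of functions
\[
\psi(u)=\sigma^2u^2+mu+\int_0^\infty(e^{-uy}-1+uy)\,\Pi(dy),
\]
where $\sigma,m\ge0$ and $\int_0^\infty (y\wedge y^2)\Pi(dy)<\infty$. We exclude the deterministic case $\sigma=0$, $\Pi=0$, whose invariant law is degenerate. Put $\PP(y)=\Pi(y,\infty)$ and $D(y)=m+\int_y^\infty\PP(v)dv$. Then $\psi(u)=u\phi(u)$, with the Bernstein function
\begin{equation}\label{eq:phi}
\phi(u)=m+\sigma^2u+\int_0^\infty(1-e^{-uy})\PP(y)dy=u\Big(\sigma^2+\int_0^\infty e^{-uy}D(y)dy\Big).
\end{equation}
We write $\rr=\phi(\infty)\in(0,\infty]$, $W(1)=1$ and $W(n+1)=\phi(1)\cdots\phi(n)$.

Let $Y$ be the $1$-self-similar Markov process on $[0,\infty)$ associated with $\psi$ by Lamperti's transformation \cite{La}. The \emph{generalized Laguerre semigroup} is $P_tf(x)=\E_x[f(e^{-t}Y_{e^t-1})]$. Its generator acts on smooth functions by
\[
\sigma^2xf''(x)+(m+\sigma^2-x)f'(x)+\frac1x\int_0^\infty\big(f(e^{-y}x)-f(x)+yxf'(x)\big)\Pi(dy).
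\]
By \cite[Proposition 1]{BY02}, $\E_x[Y_s^n]=\sum_{l=0}^n\psi(n)\cdots\psi(n-l+1)\,x^{n-l}s^l/l!$ for $x,s\geq 0$. Writing $q=e^{-t}$, as we do throughout, this becomes
\begin{equation}\label{eq:BY}
\int y^nP_t(x,dy)=W(n+1)\sum_{k=0}^n\binom nk\frac{(qx)^k(1-q)^{n-k}}{W(k+1)}.
\end{equation}
The invariant law, and its density, are denoted by $\nu$.

Next, let $I_\phi=\int_0^\infty e^{-\eta_s}ds$, where $\eta$ is the possibly killed subordinator with Laplace exponent $\phi$, and let $\Ip g(x)=\E[g(xI_\phi)]$. We have, see \cite{BY01,BY05},
\begin{equation}\label{eq:momI}
\E[I_\phi^n]=n!/W(n+1).
\end{equation}

\subsection{Some subsets of $\Ne$}
Set $\lambda=\PP(0^+)/\rr$ if $\sigma=0$ and $\PP(0^+)<\infty$, and $\lambda=\infty$ otherwise. Thus $\lambda>0$, and $\lambda<\infty$ implies $\rr<\infty$. Set also
\[
\Theta=\liminf_{b\to\infty}\int_0^\infty\ln\frac{|\phi(by+ib)|}{\phi(by)}\,dy,\qquad
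\phi_{\alpha,\mr}(u)=\frac{\Gamma(\alpha u+\alpha\mr+1)}{\Gamma(\alpha u+\alpha\mr+1-\alpha)},
\]
where $0<\alpha\le1$ and $\mr\ge1-1/\alpha$. We shall see that $0\le\Theta\le\pi/2$. The classes of \cite{PS} are
\begin{gather*}
\Ne_\infty=\{\lambda=\infty\},\qquad \Ne_P=\{\sigma>0\},\qquad \Ne_\Theta=\{\Theta>0\},\\
\Ne_\alpha=\{\psi(u)\sim Cu^{1+\alpha}\text{ as }u\to\infty,\text{ for some }C>0\},\quad 0<\alpha<1,\\
\Ne_{\alpha,\mr}=\{\phi_{\alpha,\mr}/\phi\text{ is completely monotone}\},\qquad \Ne_R=\textstyle\bigcup_{\alpha,\mr}\Ne_{\alpha,\mr}.
\end{gather*}
Let $\ab$ be the supremum of the $\alpha$ such that $\psi\in\Ne_{\alpha,\mr}$ for some $\mr$, with $\ab=0$ outside $\Ne_R$. Finally, put $T_\alpha=-\ln(2^\alpha-1)$ and $T_\Theta=-\ln\sin\Theta\in[0,\infty]$.

\subsection{Eigenvalue expansion and regularity}
Let $\ee(x)=e^{-x}$, and let $\Ln_n(x)=\sum_{k}(-1)^k\binom nkx^k/k!$ be the Laguerre polynomials, an orthonormal basis of $\Lt(\ee)$. Define
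\[
\Pn_n(x)=\sum_{k=0}^n(-1)^k\binom nk\frac{x^k}{W(k+1)},\qquad w_n(y)=\frac{(y^n\nu(y))^{(n)}}{n!},\qquad \Vn_n=\frac{w_n}{\nu}.
\]
As in \cite[Chapter 8]{PS}, $w_n$ is a distribution on $\R_+=(0,\infty)$, and $\Vn_n\in\Lt(\nu)$ means that $w_n$ is the product of $\nu$ and an element of $\Lt(\nu)$. On $\Ne_\infty$ the density $\nu$ turns out to be smooth, so the derivatives are ordinary ones. We write $\mathfrak C_\rr=\{(t,x)\in\R_+^2;\ x\le\rr t\}$.

\begin{theorem}\label{thm:main}
Let $\psi\in\Ne$. The operator $\Ip$ is a contraction from $\Lt(\ee)$ to $\Lt(\nu)$ with dense range. We have $\Pn_n\in\Lt(\nu)$ for all $n$, and $\Vn_n\in\Lt(\nu)$ if and only if $n<\lambda/2$.
\begin{enumerate}
\item Let $\psi$, the space $\mathrm L$ and the time $T$ be as in one of the following rows, where $0<\beta<1$, $\gamma>1$ and $\overline\nu_\gamma(x)=\max(\nu(x),e^{-x^{1/\gamma}})$.
\[
\begin{array}{c|c|c|c}
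&\psi&\mathrm L&T\\ \hline
\mathrm{(i)}&\Ne_\infty&\Ran(\Ip)&0\\
\mathrm{(ii)}&\Ne_R&\Lt(\nu)&T_{\ab}\\
\mathrm{(iii)}&\Ne_P&\Lt(\nu)&0\\
\mathrm{(iv)}&\Ne_\alpha&\Lt(\nu)&T_\alpha\\
\mathrm{(v)}&\Ne_\Theta&\Lt(x^{-\beta})&T_\Theta\\
\mathrm{(vi)}&\Ne_\alpha&\Lt(\overline\nu_\gamma)&-\ln\sin(\pi\alpha/2)
\end{array}
\]
Then $\lambda=\infty$, $\mathrm L\subseteq\Lt(\nu)$ and, for $f\in\mathrm L$ and $t>T$,
\begin{equation}\label{eq:exp}
P_tf=\sum_{n\ge0}e^{-nt}\langle f,\Vn_n\rangle_\nu\,\Pn_n\quad\text{in }\Lt(\nu).
\end{equation}
The function $(t,x)\mapsto P_tf(x)$ is $C^\infty$ on $\mathfrak C_\rr$ if $\rr<\infty$, and on $(T,\infty)\times\R_+$ if $\rr=\infty$. Locally uniformly on these sets, for all $k,j\ge0$,
\begin{equation}\label{eq:der}
\partial_t^k\partial_x^jP_tf(x)=\sum_{n\ge j}(-n)^ke^{-nt}\langle f,\Vn_n\rangle_\nu\,\Pn_n^{(j)}(x).
\end{equation}
\item For every $\psi\in\Ne$, in particular when $\lambda<\infty$, and for $f\in\Ran(\Ip)$ and $t\ge0$,
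\begin{equation}\label{eq:ran}
P_tf=\sum_{n\ge0}e^{-nt}\langle \Ip^\dagger f,\Ln_n\rangle_\ee\,\Pn_n\quad\text{in }\Lt(\nu),
\end{equation}
where $\Ip^\dagger f$ is the preimage of least norm. Moreover $(t,x)\mapsto P_tf(x)$ is $C^\infty$ on $\mathfrak C_\rr$.
\item \textbf{The heat kernel.} Let $\psi\in\Ne_\Theta$ and $T=T_\Theta$, or $\psi\in\Ne_R$ and $T=T_{\ab}\wedge T_\Theta$. Then $P_t(x,dy)$ has a density $P_t(x,y)$, real analytic in $(t,x,y)\in\R_+^3$. For all $k,j,l\ge0$, locally uniformly on $(T,\infty)\times\R_+^2$,
\begin{equation}\label{eq:heat}
\partial_t^k\partial_x^j\partial_y^lP_t(x,y)=\sum_{n\ge j}(-n)^ke^{-nt}\,\Pn_n^{(j)}(x)\,w_n^{(l)}(y).
\end{equation}
If in addition $\nu$ is holomorphic on $\{\re\zeta>0\}$, then \eqref{eq:heat} holds locally uniformly on $\R_+^3$. This is so when $\psi\in\Ne_P$, and when
\begin{equation}\label{eq:crit}
\lim_{n\to\infty}\frac1{2\sqrt n}\ln\Big|\sum_{k=0}^n(-1)^k\binom nk\frac{W(k+1)}{k!}\Big|=-\infty .
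\end{equation}
\end{enumerate}
\end{theorem}

\noindent\emph{The proof is completed in Section \ref{sec:proof}.}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.11]{PS}. In row (iv), the threshold of \cite{PS} is at least $1+1/\rho_\alpha$, where $\rho_\alpha\in(0,1)$ solves $(1-\rho)^{1/\alpha}\cos(\alpha^{-1}\arcsin\rho)=1/2$. This equation forces $\rho_\alpha\le1-2^{-\alpha}<2^\alpha-1$, so $T_\alpha$ is smaller. In addition, the case $n=\lambda/2$ is not decided in \cite{PS}, and the smoothness of the heat kernel is stated there only where \eqref{eq:heat} holds.
\end{remark}

\begin{remark}
Several ideas come from earlier work. The factorization of the exponential law in Section \ref{sec:eig} is due to Bertoin and Yor \cite{BY01}, and its use to control the $\Pn_n$ is from \cite{PSGL,PS}. Dividing $\phi$ by $\phi_{\alpha,\mr}$ and applying a theorem of Berg and Dur\'an \cite{BD}, so as to import norm bounds from an explicit model, is the method of reference semigroups of \cite[Section 4.2 and Chapter 10]{PS}. That chapter also uses the generating function \eqref{eq:gen}. The bound for the model was obtained in \cite{PSGL} by saddle point analysis. Beta laws occur in the example of \cite{CPY}, and as references for Jacobi semigroups in \cite{CPSV}; see \cite{MP} for a related comparison. Lemma \ref{lem:cond} is the familiar projection property of scores from the theory of Fisher information. Two-sided estimates much finer than \eqref{eq:decay} are known, see \cite[Chapter 6]{PS} and the survey \cite{MS}. What we add is Lemma \ref{lem:key}, with the factors it yields when $\sigma=0$, the short norm computations of Section \ref{sec:co}, and formula \eqref{eq:kernel}.
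\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:aux} describes the method and treats the eigenfunctions. Section \ref{sec:bern} factorizes the invariant law, and Section \ref{sec:co} deduces the results on co-eigenfunctions. Section \ref{sec:heat} deals with the heat kernel. Section \ref{sec:proof} assembles the proof.

\subsection{Notation, conventions and general facts}
Random variables in a product are independent, $p_k(x)=x^k$, and $\widehat h$ is the Laplace transform of $h$. The reciprocal of a non-zero Bernstein function is completely monotone, and so are products and finite pointwise limits of completely monotone functions \cite{SSV}. We also use the following two facts.

(M) A signed measure on $[0,\infty)$ whose moments all vanish, and whose total variation has an exponential moment, is zero. Indeed, its Laplace transform is holomorphic and flat at $0$. Hence a probability law with moments $O(C^nn!)$ is determined by them, and polynomials are dense in its $\Lt$ space.

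(R) If $g$ is smooth near $y>0$, then
\begin{equation}\label{eq:gen}
\frac{\partial^n}{\partial z^n}\Big[\frac1{1-z}\,g\Big(\frac y{1-z}\Big)\Big]_{z=0}=(y^ng(y))^{(n)}.
\end{equation}
Both sides are linear in $g(y),\dots,g^{(n)}(y)$, and both equal $(j+1)\cdots(j+n)y^j$ for $g=p_j$.

\section{Strategy of proof and auxiliary results}\label{sec:aux}

\subsection{Outline of the method}
Let $V$ have law $\nu$. By \eqref{eq:gen}, the $\Vn_n$ are formally the Taylor coefficients in $z$ of the likelihood ratio of $(1-z)V$ with respect to $V$. Multiplication by an independent variable can only decrease the $\Lt$ norms of these coefficients. It is therefore enough to find a factor of $V$ for which they can be computed. This gives the existence of the $\Vn_n$ and rows (i)--(iv).

For the heat kernel, we recognize \eqref{eq:BY} as the moments of a series of derivatives of the density of $sV$ with respect to $s$. The eigenvalue expansion is the Taylor expansion of that series in $q$. This gives item (3) and rows (v)--(vi).

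\subsection{The invariant law}
We include a proof of the following result of \cite{BD}, as it takes only a few lines.

\begin{lemma}\label{lem:BD}
If $F>0$ is completely monotone on $\R_+$, there is a random variable $M\ge0$ with $\E[M^n]=1/(F(1)\cdots F(n))$ for all $n$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ put $F_\epsilon(u)=\epsilon+e^{-\epsilon u}F(u)$. The product $H(u)=\prod_{k\ge1}(F_\epsilon(u+k)/\epsilon)$ converges and is completely monotone on $(-1,\infty)$. So $H(u)/H(0)=\E[e^{-u\tau}]$ for some $\tau\ge0$, and the $n$th moment of $e^{-\tau}/\epsilon$ is $1/(F_\epsilon(1)\cdots F_\epsilon(n))$. All these moments converge as $\epsilon\to0$, and any limit point in law will do.
\end{proof}

Taking $F=1/\phi$, we get a variable $V$ with $\E[V^n]=W(n+1)$. By concavity, $\phi(1)^n\le W(n+1)\le\phi(1)^nn!$. So (M) applies to the law $\nu$ of $V$ and, by \eqref{eq:BY}, to $P_t(x,\cdot)$. Integrating \eqref{eq:BY} shows that $\nu$ is invariant, and letting $t\to\infty$ shows that it is the only invariant law. In particular $P_t$ is a contraction of $\Lt(\nu)$. Note also that
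\begin{equation}\label{eq:sup}
\operatorname{ess\,sup}V=\lim_{n\to\infty} W(n+1)^{1/n}=\rr.
\end{equation}

\begin{lemma}\label{lem:mellin}
Almost surely $V>0$. For $\re z>0$, the expectation $W(z)=\E[V^{z-1}]$ is finite and $W(z+1)=\phi(z)W(z)$.
\end{lemma}

\begin{proof}
Write $1/\phi(z)=\int_{[0,\infty)} e^{-zy}U(dy)$. Let $V'$ have law $x\nu(dx)/\phi(1)$ and let $\tau$ have law $\phi(1)e^{-y}U(dy)$. For $\re z>0$ we have $\E[(V'e^{-\tau})^{z-1}]=\E[V^z]/\phi(z)$. Taking $z=1,2,\dots$ and using (M), we get $V'e^{-\tau}\ed V$. All the claims follow.
\end{proof}

\subsection{A set of eigenfunctions}\label{sec:eig}

\begin{proposition}\label{prop:eig}
The operator $\Ip:\Lt(\ee)\to\Lt(\nu)$ is a contraction with dense range, $\Ip\Ln_n=\Pn_n$ and $P_t\Pn_n=q^n\Pn_n$. For $(c_n)\in\ell^2$, the series $\sum c_n\Pn_n$ converges in $\Lt(\nu)$, with
\begin{equation}\label{eq:bessel}
\Big\|\sum c_n\Pn_n\Big\|_\nu^2\le\sum|c_n|^2.
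\end{equation}
For $0<R<\rr$ there is a constant $C_R$ such that, for all $n\ge 0$ and $x\in\C$,
\begin{equation}\label{eq:poly}
|\Pn_n(x)|\le\Pn_n(-|x|)\le C_R(1+|x|/R)^n.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:momI}, $VI_\phi$ has moments $n!$, hence density $\ee$. Jensen's inequality gives $\|\Ip g\|_\nu^2\le\E[g^2(VI_\phi)]=\|g\|_\ee^2$. Formula \eqref{eq:momI} also gives $\Ip\Ln_n=\Pn_n$. This proves \eqref{eq:bessel}, and shows that the range contains the polynomials, which are dense. By \eqref{eq:BY} and the binomial theorem,
\[
P_t\Pn_n(x)=\sum_{k=0}^n\binom nk\frac{(-qx)^k}{W(k+1)}\sum_{j=k}^n\binom{n-k}{j-k}(q-1)^{j-k}=q^n\Pn_n(x).
\]
Finally, \eqref{eq:sup} gives $1/W(k+1)\le C_RR^{-k}$, whence \eqref{eq:poly}.
\end{proof}

\section{Products of Bernstein functions and factors of the invariant law}\label{sec:bern}

\begin{theorem}\label{thm:fac}
Let $\psi\in\Ne$. Below, $M$ denotes some positive random variable.
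\begin{enumerate}
\item If $\sigma=0$ and $0<b<\lambda$, then for some $a>0$ we have $V\ed BM$, where $B$ has density proportional to $y^a(1-y)^{b-1}$ on $(0,1)$.
\item If $\psi\in\Ne_{\alpha,\mr}$, then $V\ed G^\alpha M$, where $G$ is a gamma variable of shape $\alpha\mr+1$.
\item We have $\ab=1$ on $\Ne_P$, and $\ab\ge\alpha$ on $\Ne_\alpha$.
\end{enumerate}
In particular, $V$ always has a density, which is positive on $(0,\rr)$.
\end{theorem}

The proof rests on one lemma. It says that, after a shift, the Bernstein property of certain products depends only on an inequality near the origin.

\begin{lemma}\label{lem:key}
Let $c\ge0$, and let $h:\R_+\to\R_+$ be $C^1$, non-increasing and integrable at $0$. Put
\[
J_h(y)=\frac{c\,\PP(y)}{h(y)}-\sigma^2\frac{h'(y)}{h(y)}+\int_0^y\PP(v)\Big(\frac{h(y-v)}{h(y)}-1\Big)dv\ \ge0 .
\]
If $J_h\ge D$ on some interval $(0,\delta)$, then $\Phi(u)=\phi(u)\big(c+\widehat h(u+a)\big)$ is a Bernstein function for all large $a$.
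\end{lemma}

\begin{proof}
Let $h_a(y)=e^{-ay}h(y)$, extended by $0$ for $y\le0$. By \eqref{eq:phi},
\[
\Phi(u)=c\sigma^2u+u\widehat H(u),\qquad H=cD+\sigma^2h_a+D*h_a\geq 0.
\]
So it suffices to prove that $H$ is non-increasing. With $K(y)=\int_{-\infty}^yh_a$, the definition of $D$ gives
\[
D*h_a(y)=mK(y)+\int_0^\infty\PP(v)\big(K(y)-K(y-v)\big)dv .
\]
The integral of $|h_a(y)-h_a(y-v)|$ over $y$ in a compact subset of $\R_+$ is $O(v\wedge1)$. By Fubini's theorem, $D*h_a$ is therefore locally absolutely continuous, with derivative
\[
D(y)h_a(y)-\int_0^y\PP(v)\big(h_a(y-v)-h_a(y)\big)dv .
\]
Hence $-H'=h_a\,(J_{h_a}-D)$ almost everywhere. Since $h$ is non-increasing, a term by term comparison gives
\[
J_{h_a}(y)\ge J_h(y)+\sigma^2a+\int_0^y\PP(v)(e^{av}-1)dv .
\]
For $y<\delta$, this is at least $D(y)$ by assumption. For $y\ge\delta$, it is at least $\sigma^2a+\int_0^\delta\PP(v)(e^{av}-1)dv$. This tends to infinity with $a$, so it eventually exceeds $D(\delta)\ge D(y)$.
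\end{proof}

\subsection{Proof of Theorem \ref{thm:fac}}
Suppose that $\E[Z^n]=\phi_0(1)\cdots\phi_0(n)$ for a positive variable $Z$, and that $\phi_0/\phi$ is completely monotone. Lemma \ref{lem:BD} and (M) give $V\ed ZM$, and $M>0$ because $V>0$. With $\phi_0=\phi_{\alpha,\mr}$ and $Z=G^\alpha$, this is item (2).

For item (1), note that $\PP(y)/D(y)\to\lambda$ as $y\to0$. This is clear if $\PP(0^+)<\infty$. Otherwise it follows from $D(y)\le\epsilon\PP(y)+D(\epsilon)$ for $y<\epsilon$. So Lemma \ref{lem:key} applies with $c=1$ and $h\equiv b$, for which $J_h=\PP/b$. Hence $\phi/\phi_0$ is a Bernstein function, where $\phi_0(u)=(u+a)/(u+a+b)$. Since $\E[B^n]=\phi_0(1)\cdots\phi_0(n)$, item (1) follows.

For item (3), let $0<\beta<1$, and take $c=0$ and
\[
h(y)=\frac{(1-e^{-y/\beta})^{\beta-1}}{\Gamma(\beta+1)},\qquad\text{so that}\qquad\widehat h(u)=\frac{\Gamma(\beta u)}{\Gamma(\beta u+\beta)} .
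\]
Then $\widehat h(u+a)=1/\phi_{\beta,\mr}(u)$ with $\mr=a+1-1/\beta$. Thus $\ab\ge\beta$ as soon as $J_h\ge D$ near $0$.

If $\sigma>0$, this holds for every $\beta<1$. Indeed $-h'(y)/h(y)\sim(1-\beta)/y$, while $yD(y)\le\int_0^yD\to0$.

If $\psi\in\Ne_\alpha$, then $\sigma=0$ and $\widehat D(u)\sim Cu^{\alpha-1}$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give $D(y)\sim C'y^{-\alpha}$ and $\PP(y)\sim\alpha C'y^{-\alpha-1}$ at $0$. For $\beta<\alpha$, we replace $v$ by $yv$ in $J_h$ and apply Fatou's lemma:
\[
\liminf_{y\to0}\frac{J_h(y)}{D(y)}\ge\alpha\int_0^1\frac{(1-v)^{\beta-1}-1}{v^{\alpha+1}}dv
>\alpha\int_0^1\frac{(1-v)^{\alpha-1}-1}{v^{\alpha+1}}dv=\Big[\frac{1-(1-v)^\alpha}{v^\alpha}\Big]_0^1=1 .
\]
This proves item (3).

In all cases, then, $V\ed ZM$, where $Z$ is $B$ or a power of $G$. If $g$ is the density of $Z$, then $V$ has density $\E[g(y/M)/M]$, which is positive on $(0,\rr)$ by \eqref{eq:sup}. \qed

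\section{Co-eigenfunctions: existence and norm estimates}\label{sec:co}

\begin{theorem}\label{thm:co}
Let $\psi\in\Ne$.
\begin{enumerate}
\item If $\psi\in\Ne_R$, then all the $\Vn_n$ are in $\Lt(\nu)$, and $\limsup_n\|\Vn_n\|_\nu^{1/n}\le e^{T_{\ab}}$.
\item We have $\Vn_n\in\Lt(\nu)$ if and only if $n<\lambda/2$. In that case $\langle\Pn_k,\Vn_n\rangle_\nu=\delta_{kn}$ for all $k$.
\end{enumerate}
\end{theorem}

For a positive variable $Z$ with density $g$, put $\Vn_n^Z=(y^ng)^{(n)}/(n!\,g)$. By definition, $\Vn_n^Z\in\Lt(g)$ means that some element $\Vn_n^Z$ of $\Lt(g)$ satisfies
\begin{equation}\label{eq:weak}
\E\big[f(Z)\Vn^Z_n(Z)\big]=\frac{(-1)^n}{n!}\,\E\big[Z^nf^{(n)}(Z)\big],\qquad f\in C_c^\infty(\R_+).
\end{equation}

\begin{lemma}\label{lem:cond}
If $V=ZM$ and $\Vn_n^Z\in\Lt(g)$, then $\Vn_n\in\Lt(\nu)$ and $\|\Vn_n\|_\nu\le\|\Vn_n^Z\|_g$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:weak} to $f(M\,\cdot)$ and average over $M$. This shows that $\Vn_n(V)=\E[\Vn_n^Z(Z)\mid V]$ satisfies \eqref{eq:weak} for $V$.
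\end{proof}

\subsection{Proof of Theorem \ref{thm:co}(1)}
Let $\psi\in\Ne_{\alpha,\mr}$, $c=\alpha\mr+1$ and $Z=G^\alpha$. The density $g(y)$ of $Z$ is proportional to $y^{c/\alpha-1}e^{-y^{1/\alpha}}$. For $|z|<1$ put $u=(1-z)^{1/\alpha}$. By \eqref{eq:gen},
\[
\Lambda(z):=\sum_{n\ge0}\Vn_n^Z(Z)z^n=(1-z)^{-c/\alpha}e^{-G(1/u-1)}.
\]
If $|1-u|<1$, that is, if $\re(1/u)>1/2$, the Laplace transform of $G$ gives
\[
\E|\Lambda(z)|^2=|u|^{-2c}\big(2\re(1/u)-1\big)^{-c}=\big(1-|1-u|^2\big)^{-c}.
\]
Since $1/\alpha\ge1$,
\[
|1-u|\le\frac{|z|}{\alpha}\int_0^1|1-sz|^{1/\alpha-1}ds\le(1+|z|)^{1/\alpha}-1 .
\]
So $\E|\Lambda(z)|^2$ is bounded on every circle $|z|=\rho<2^\alpha-1$. By Parseval's identity on this circle, $\sum\rho^{2n}\|\Vn_n^Z\|_g^2<\infty$. We conclude by Theorem \ref{thm:fac}(2) and Lemma \ref{lem:cond}, taking the supremum over $\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:co}(2)}
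Let $1\le n<\lambda/2$, the case $n=0$ being trivial. If $\sigma>0$, then $\psi\in\Ne_R$ and item (1) applies. If $\sigma=0$, choose $b\in(2n,\lambda)$ in Theorem \ref{thm:fac}(1). As $b>n$, differentiating $y^{n+a}(1-y)_+^{b-1}$ $n$ times creates no singular term at $1$. Hence $\Vn_n^B(y)$ is a polynomial divided by $(1-y)^n$. It is square integrable for the law of $B$ because $b-1-2n>-1$, and Lemma \ref{lem:cond} applies. When $\lambda=\infty$, all the $w_n$ are thus locally integrable, so $\nu$ is smooth on $\R_+$.

Now let $n$ be any index with $\Vn_n\in\Lt(\nu)$. Take a smooth compactly supported $\chi$ equal to $1$ near $0$, and apply \eqref{eq:weak} to $V$ and $f(y)=y^k\chi(\epsilon y)(1-\chi(y/\epsilon))$. Both $f$ and $y^nf^{(n)}$ are $O(y^k)$ uniformly in $\epsilon$. Letting $\epsilon\to0$, we get
\begin{equation}\label{eq:mono}
\langle p_k,\Vn_n\rangle_\nu=(-1)^n\binom knW(k+1).
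\end{equation}
Therefore $\langle\Pn_k,\Vn_n\rangle_\nu=\sum_j(-1)^{j+n}\binom kj\binom jn=\delta_{kn}$.

It remains to show that $n<\lambda/2$ when $\lambda<\infty$. In this case $\phi(j)=\rr-\int_0^\infty e^{-jy}\PP(y)dy\ge\rr(1-\lambda/j)$, so $W(k+1)\ge c\,\rr^kk^{-\lambda}$ for some $c>0$. As $V\le\rr$,
\[
W(k+1)^2\le\|p_k\|_\nu^2\le\rr^kW(k+1).
\]
By the first inequality, the unit vectors $p_k/\|p_k\|_\nu$ tend to $0$ pointwise on $(0,\rr)$, hence weakly in $\Lt(\nu)$. By the second inequality and \eqref{eq:mono},
\[
\frac{|\langle p_k,\Vn_n\rangle_\nu|}{\|p_k\|_\nu}\ge\sqrt c\,\binom knk^{-\lambda/2}.
\]
The left side tends to $0$ as $k\to\infty$, which forces $n<\lambda/2$. \qed

\section{The Mellin transform and the heat kernel}\label{sec:heat}

Let $\theta_*$ be the supremum of the $\theta\in[0,\pi/2)$ such that, for each $a\in(0,1]$, we have $W(a+ib)=O(e^{-\theta|b|})$ as $|b|\to\infty$. Write $\nu_s(y)=s^{-1}\nu(y/s)$.

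\begin{theorem}\label{thm:heat}
We have $\theta_*\ge\max(\Theta,\pi\ab/2)$. If $\theta_*>0$, then $\rr=\infty$ and the following hold.
\begin{enumerate}
\item The density $\nu$ is holomorphic on $\{|\arg\zeta|<\theta_*\}$. For $\theta<\theta_*$ and $a\in(0,1]$, there are $C,\delta>0$ such that
\begin{equation}\label{eq:sector}
|\nu(\zeta)|\le C|\zeta|^{-a}e^{-\delta|\zeta|},\qquad|\arg\zeta|\le\theta .
\end{equation}
\item For all $t>0$ and $x\ge0$, the law $P_t(x,dy)$ has the density
\begin{equation}\label{eq:kernel}
P_t(x,y)=\sum_{k\ge0}\frac{(qx)^k}{W(k+1)}\,\frac{\partial_s^k\nu_s(y)}{k!}\bigg|_{s=1-q},
\end{equation}
which is real analytic in $(t,x,y)$.
\item If $\nu$ is holomorphic on $\{|\arg\zeta|<\theta\}$ with $0<\theta\le\pi/2$, then \eqref{eq:heat} holds locally uniformly for $t>-\ln\sin\theta$, $x\geq 0$ and $y>0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the bound on $\theta_*$}
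For $u,b>0$ let $\ell(u,b)=\ln(|\phi(u+ib)|/\phi(u))$. The two forms of \eqref{eq:phi} give $\re\phi(u+ib)\ge\phi(u)$ and
\begin{equation}\label{eq:lin}
|\phi(u+ib)|\le|u+ib|\,\phi(u)/u .
\end{equation}
Hence $0\le\ell(u,b)\le\frac12\ln(1+b^2/u^2)$, and in particular $0\le\Theta\le\pi/2$. The function $\kappa=\phi'/\phi$ is completely monotone, so $\partial_u\ell=\re\kappa(u+ib)-\kappa(u)\le0$. We iterate Lemma \ref{lem:mellin} $N$ times, use $|W(a+N+ib)|\le W(a+N)$, and let $N\to\infty$. This gives
\begin{equation}\label{eq:decay}
\frac{|W(a\pm ib)|}{W(a)}\le\exp\Big(-\sum_{k\ge0}\ell(a+k,b)\Big)\le\exp\Big(-\int_a^\infty\ell(u,b)du\Big).
\end{equation}
As $b\to\infty$, we have $\int_0^\infty\ell(u,b)du\ge(\Theta-o(1))b$ and $\int_0^a\ell(u,b)du=O(\ln b)$. So $\theta_*\ge\Theta$.

If $V\ed G^\alpha M$ as in Theorem \ref{thm:fac}(2), then $\E[M^{a-1}]<\infty$ because $W(a)<\infty$. Thus
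\[
|W(a+ib)|\le C\,\big|\Gamma\big(\alpha\mr+1+\alpha(a-1+ib)\big)\big|,
\]
and Stirling's formula gives $\theta_*\ge\pi\alpha/2$. \qed

\subsection{Proof of Theorem \ref{thm:heat}(1)}
Choose $\epsilon>0$ with $\theta+2\epsilon<\theta_*$. By \eqref{eq:lin}, $|\phi(z)|\le A|z|$ for $\re z\ge a$, where $A=\phi(a)/a$. With $A_1=Ae^\epsilon/\epsilon$, Lemma \ref{lem:mellin} gives, for all $k\ge0$,
\[
|W(a+k+ib)|\le A^k(k+|b|)^k|W(a+ib)|\le k!\,A_1^k\,e^{\epsilon|b|}|W(a+ib)| .
\]
The inversion formula
\[
\nu(\zeta)=\frac1{2\pi}\int_\R\zeta^{-a-k-ib}\,W(a+k+ib)\,db
\]
therefore extends $\nu$ holomorphically to the sector. It gives $|\nu(\zeta)|\le Ck!A_1^k|\zeta|^{-a-k}$ for $|\arg\zeta|\le\theta$, with $C$ independent of $k$. Multiplying by $(|\zeta|/2A_1)^k/k!$ and summing over $k$ yields \eqref{eq:sector}. Since $\nu$ is analytic on $\R_+$, its support is unbounded, and $\rr=\infty$ by \eqref{eq:sup}. \qed

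\subsection{Proof of Theorem \ref{thm:heat}(2)}
Fix $q$ and $x$. Cauchy's estimate on a small circle around $s=1-q$, together with \eqref{eq:sector} for $a=1/2$, gives constants $C,R,\delta'>0$ such that
\[
\big|\partial_s^k\nu_s(y)\big|_{s=1-q}\le C\,k!\,R^k\,y^{-1/2}e^{-\delta'y},\qquad k\geq 0,\ y>0 .
\]
As $W(k+1)^{1/k}\to\infty$, the series \eqref{eq:kernel} converges absolutely, and its sum is $O(y^{-1/2}e^{-\delta'y})$. The same bounds allow us to integrate term by term and to differentiate the identity $\int y^n\nu_s(y)dy=s^nW(n+1)$ in $s$. The $n$th moment of the sum is therefore the right side of \eqref{eq:BY}. By (M), the sum is a density of $P_t(x,dy)$.

Cauchy's estimate is also uniform for $(q,y)$ in a small complex neighbourhood of any point of $(0,1)\times\R_+$. So the series converges normally there, for $x$ in bounded subsets of $\C$, and its sum is analytic. \qed

\subsection{Proof of Theorem \ref{thm:heat}(3)}
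Let $\rho<\sin\theta$. For $|z|\le\rho$ we have $|\arg(1-z)|\le\arcsin\rho<\theta$. By \eqref{eq:gen} and Cauchy's estimate,
\begin{equation}\label{eq:wn}
\nu_{1-z}(y)=\sum_{n\ge0}w_n(y)z^n,\qquad|w_n(y)|\le\rho^{-n}\max_{|z|=\rho}|\nu_{1-z}(y)|,
\end{equation}
for all complex $y$ with $|\arg y|<\theta-\arcsin\rho$. For $q<\rho$, differentiation of the series turns \eqref{eq:kernel} into
\begin{equation}\label{eq:resum}
P_t(x,y)=\sum_{k\ge0}\frac{(-x)^k}{W(k+1)}\sum_{n\ge k}\binom nkq^nw_n(y)=\sum_{n\ge0}q^n\Pn_n(x)w_n(y).
\end{equation}
The rearrangement is justified by \eqref{eq:wn} and \eqref{eq:poly}, in which $R$ is arbitrary because $\rr=\infty$. By the same two bounds, the last series converges normally on compact subsets of the complex domain $|q|<\rho$, $x\in\C$, $|\arg y|<\theta-\arcsin\rho$. Weierstrass' theorem gives \eqref{eq:heat}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

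The opening assertions are in Proposition \ref{prop:eig} and Theorem \ref{thm:co}. In rows (ii)--(vi) we have $\theta_*>0$, by Theorems \ref{thm:fac}(3) and \ref{thm:heat}. In these rows, therefore, $\rr=\infty$ and $\lambda=\infty$.

\subsection{Expansion on the range of $\Ip$}
Let $f=\Ip g$ and $c_n=\langle g,\Ln_n\rangle_\ee$. By Proposition \ref{prop:eig}, $f=\sum c_n\Pn_n$, and so $P_tf=\sum q^nc_n\Pn_n$ in $\Lt(\nu)$. With $g=\Ip^\dagger f$, this is \eqref{eq:ran}. If $\lambda=\infty$, biorthogonality gives $c_n=\langle f,\Vn_n\rangle_\nu$, which is \eqref{eq:exp} in row (i).

\subsection{Expansion on $\Lt(\nu)$}
Let $\psi\in\Ne_R$ and $t>T_{\ab}$. By Theorem \ref{thm:co}(1), $\sum q^{2n}\|\Vn_n\|_\nu^2<\infty$. By \eqref{eq:bessel}, the right side of \eqref{eq:exp} is then a bounded operator on $\Lt(\nu)$. It agrees with $P_t$ on each $\Pn_k$, hence everywhere by density. This proves \eqref{eq:exp} in row (ii). Rows (iii) and (iv) follow, by Theorem \ref{thm:fac}(3).

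\subsection{Expansion on the weighted spaces}
In rows (v) and (vi), Theorems \ref{thm:heat} and \ref{thm:fac}(3) give $T\ge-\ln\sin\theta_*$. We have $\Lt(x^{-\beta})\subseteq\Lt(\overline\nu_\gamma)\subseteq\Lt(\nu)$, by \eqref{eq:sector} with $a=\beta$. So let $f\in\Lt(\overline\nu_\gamma)$ and $q<\rho<\sin\theta_*$. By \eqref{eq:wn} and \eqref{eq:sector} with $a=1/4$,
\[
|w_n(y)|\le C\rho^{-n}y^{-1/4}e^{-\delta y/2}.
\]
Since $\gamma>1$, the Cauchy--Schwarz inequality gives $\int|fw_n|\le C'\rho^{-n}$. We may thus integrate \eqref{eq:resum} against $f$ term by term, which gives \eqref{eq:exp} pointwise. The series also converges in $\Lt(\nu)$, by \eqref{eq:bessel}.

\subsection{Regularity}
In every case above, $P_tf=\sum c_ne^{-nt}\Pn_n$ with $\limsup|c_n|^{1/n}\le e^T$, where $T=0$ for item (2). By \eqref{eq:poly}, this series converges normally on compact subsets of
\[
\Omega=\big\{(t,x)\in\C^2;\ \re t>T+\ln(1+|x|/\rr)\big\}.
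\]
Its sum is holomorphic on $\Omega$, may be differentiated term by term, and is a version of $P_tf$. If $\rr=\infty$, then $\Omega$ contains $(T,\infty)\times\R_+$. If $\rr<\infty$, then $T=0$, and $\Omega$ contains $\mathfrak C_\rr$ because $\ln(1+t)<t$. This proves \eqref{eq:der} and the smoothness claims.

When $\rr<\infty$, the cone contains points with $x>\rr$, outside the support of $\nu$. There too the sum equals $\int f(y)P_t(x,dy)$, for $f=\Ip g$. To see this, fix $(t,x)\in\mathfrak C_\rr$ and let $X$ have law $P_t(x,\cdot)$. The function $\Xi=\sum q^n\Pn_n(x)\Ln_n$ is in $\Lt(\ee)$ by \eqref{eq:poly}, and $\E[\Ln_n(XI_\phi)]=q^n\Pn_n(x)$. By (M), $XI_\phi$ has density $\Xi\ee$. Hence $\E[f(X)]=\langle g,\Xi\rangle_\ee=\sum c_nq^n\Pn_n(x)$. Items (1) and (2) are proved.

\subsection{Heat kernel expansion}
Under the hypotheses of item (3) we have $\theta_*>0$. Moreover $\sin\theta_*\ge\sin\Theta$ and $\sin\theta_*\ge\sin(\pi\ab/2)\ge\ab\ge2^{\ab}-1$, so $T\ge-\ln\sin\theta_*$. Theorem \ref{thm:heat}, with $\theta=\theta_*$ or $\theta=\pi/2$, now gives everything except the two sufficient conditions.

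If $\psi\in\Ne_P$, then $\ab=1$, so $\theta_*=\pi/2$ and $\nu$ is holomorphic on the right half-plane.

Assume finally \eqref{eq:crit}. The sum in it is $a_n=\E[\Ln_n(V)]$. Since
\[
|\Ln_n(\zeta)|\le\sum_{k\ge 0}\frac{(n|\zeta|)^k}{k!^2}\le e^{2\sqrt{n|\zeta|}},
\]
the function $F=\sum a_n\Ln_n$ is entire. It also belongs to $\Lt(\ee)$, and $F\ee$ has the same moments as $\nu$. By (M), $\nu=F\ee$, which is entire. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BD} C.~Berg and A.~J.~Dur\'an, A transformation from Hausdorff to Stieltjes moment sequences, \emph{Ark. Mat.} 42 (2004), 239--257.

\bibitem{BY01} J.~Bertoin and M.~Yor, On subordinators, self-similar Markov processes and some factorizations of the exponential variable, \emph{Electron. Comm. Probab.} 6 (2001), 95--106.

\bibitem{BY02} J.~Bertoin and M.~Yor, On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 11 (2002), 33--45.

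\bibitem{BY05} J.~Bertoin and M.~Yor, Exponential functionals of L\'evy processes, \emph{Probab. Surv.} 2 (2005), 191--212.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CPY} Ph.~Carmona, F.~Petit and M.~Yor, Beta-gamma random variables and intertwining relations between certain Markov processes, \emph{Rev. Mat. Iberoamericana} 14 (1998), 311--367.

\bibitem{CPSV} P.~Cheridito, P.~Patie, A.~Srapionyan and A.~Vaidyanathan, On non-local ergodic Jacobi semigroups: spectral theory, convergence-to-equilibrium and contractivity, arXiv:1905.07832.

\bibitem{La} J.~Lamperti, Semi-stable Markov processes I, \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 205--225.

\bibitem{MP} L.~Miclo and P.~Patie, On interweaving relations, arXiv:1910.13709.

\bibitem{MS} M.~Minchev and M.~Savov, Recent developments in exponential functionals of L\'evy processes, arXiv:2510.19114.

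\bibitem{PSGL} P.~Patie and M.~Savov, Cauchy problem of the non-self-adjoint Gauss--Laguerre semigroups and uniform bounds for generalized Laguerre polynomials, \emph{J. Spectr. Theory} 7 (2017), 797--846.

\bibitem{PS} P.~Patie and M.~Savov, Spectral expansions of non-self-adjoint generalized Laguerre semigroups, \emph{Mem. Amer. Math. Soc.} 272 (2021), no.~1336. Numbering follows arXiv:1506.01625.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, de Gruyter, 2010.

\end{thebibliography}

\end{document}
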